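# The Space Complexity of Approximating Any Unimodal Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the space needed to approximate $\sum_i f(x_i^T\beta)$ to constant relative error on data in $\mathbb R^d$, for every loss $f$ that decreases and then increases. No convexity, symmetry, continuity or growth condition is assumed. We define an explicit complexity measure $N_f(d)$ and show that optimal coresets have $N_f(d)$ rows, optimal for-each data structures use $N_f(d)$ bits, and optimal for-all data structures use $d\cdot N_f(d)$ bits. These bounds hold up to logarithmic factors, in both the size and the argument $d$, and a constant factor in the accuracy. For logistic regression with classification complexity $\mu$, we obtain $\tilde\Theta(d\mu)$ bits for one query and $\tilde\Theta(d^2\mu)$ bits for all queries, closing a factor $d$ gap left by Dexter, Drineas and Khanna. Finally, we prove a zero–one law for all piecewise monotone losses: those that satisfy a doubling inequality have coresets of size $\mathrm{poly}(d,\log n,1/\epsilon)$, and all others require $\Omega(n)$ bits.

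## 1 Introduction

Fitting a linear predictor by minimizing a sum of losses is one of the oldest tasks in statistics. Least squares, robust regression, quantile regression and logistic regression differ only in the choice of $f:\mathbb R\to[0,\infty)$ in
$$\mathcal L(\beta;X)=\sum_{i=1}^n f(x_i^T\beta).$$
Here the $x_i^T$ are the rows of $X\in\mathbb R^{n\times d}$, with labels or responses folded into them. When $n$ is large, one would like to replace $X$ by a summary that returns $\tilde{\mathcal L}(\beta)$ with
$$|\tilde{\mathcal L}(\beta)-\mathcal L(\beta)|\le\epsilon\,\mathcal L(\beta).\tag{1}$$
There are three standard measures of the worst-case size of such a summary:

- $\mathsf{Rows}$ is the size of a smallest *coreset*, a nonnegatively weighted subset of the rows that satisfies (1) for all $\beta$.
- $\mathsf{Each}$ is the number of bits a data structure needs to satisfy (1) with probability $2/3$ for each fixed $\beta$.
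- $\mathsf{All}$ is the number of bits needed to satisfy (1), with probability $2/3$, for all $\beta$ at once.

For least squares and constant $\epsilon$, these are $\tilde\Theta(d)$, $\tilde\Theta(d)$ and $\tilde\Theta(d^2)$. Li, Wang and Woodruff [17] asked how the memory depends on the loss in general, and the answers so far concern particular families. For logistic loss, the known bounds involve the parameter of Munteanu et al. [20],
$$\mu(X)=\sup_{X\beta\ne0}\frac{\|(X\beta)^-\|_1}{\|(X\beta)^+\|_1}.$$
At constant accuracy, coresets take $\tilde O(d^2\mu)$ bits [19]. Dexter, Drineas and Khanna [9] proved that $\tilde\Omega(d\mu)$ bits are necessary and asked about the missing factor $d$.

We show that one formula governs all three measures for every unimodal loss. Call $f$ *unimodal* if it is nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$. A minimum located elsewhere can be moved to $0$ by adding an intercept column. Write $f_*(t)=\min\{f(t),f(-t)\}$.

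**Definition 1 (Loss Complexity Measure).** An *$\epsilon$-step* of $f$ is a pair $(u,v)$ such that $v$ lies in the closed interval between $0$ and $u$, and $f(v)<(1-\epsilon)f(u)$. For real $d\ge1$, let
$$N_f(d,\epsilon)=\sup\ \frac{k\,f(u)}{\dfrac sd\,f_*\!\Big(\dfrac{u}{\sqrt s}\Big)+f_*\!\Big((u-v)\sqrt{\dfrac kd}\Big)}.\tag{2}$$
The supremum is over all $\epsilon$-steps $(u,v)$ and all reals $k,s\in[1,d]$. A zero denominator gives the value $\infty$.

To read (2), picture a query that pushes a cluster of $k$ rows from $v$ up to $u$. The numerator is the loss that these rows then carry. The denominator is the average loss that the query inflicts on the other rows. Its first term pays for singling out the cluster within a block of $s$ coordinates, and its second pays for moving $k$ unrelated rows across the step.

### 1.1 Our contributions

Our results are as follows; notation is collected in Section 1.3.

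- For every unimodal $f$, each of the three quantities $Q\in\{\mathsf{Rows},\ \mathsf{Each},\ \mathsf{All}/d\}$ satisfies
$$\tilde\Omega\Big(\epsilon^2\min\big\{n,\ N_f\big(\tilde\Omega(\epsilon^2d),10\epsilon\big)\big\}\Big)\ \le\ Q\ \le\ \tilde O\Big(\epsilon^{-2}N_f(12d,\epsilon/10)\Big).\tag{3}$$
This requires only that $d\ge C_0\epsilon^{-2}\log(nd/\epsilon)$ and that $f$ has a $10\epsilon$-step, meaning that it is not nearly constant (Theorems 1–3). In this sense, coresets are bit-optimal for all queries, and answering a single query is cheaper by a factor $d$.
- We evaluate $N_f$ for a broad class of losses, with the results shown below (Section 4). The last line resolves the gap in [9] at constant accuracy: their lower bound is tight for one query, and coresets are tight for all queries.
- We determine exactly which piecewise monotone losses admit summaries of size $\mathrm{poly}(d,\log n,1/\epsilon)$ (Theorem 4).

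| Loss (constant $\epsilon$, up to logarithms) | $\mathsf{Rows}$ and $\mathsf{Each}$ | $\mathsf{All}$ |
|---|---|---|
| even, with $f(t)/t^2$ nonincreasing for $t>0$ (Huber, Tukey, Cauchy) | $d$ | $d^2$ |
| $t^p$ for $t\ge0$, and $(-t)^p/\mu$ for $t<0$ ($\ell_p$, quantile, expectile) | $\mu\, d^{\max(1,p/2)}$ | $\mu\, d^{1+\max(1,p/2)}$ |
| $t^2+\mathbf 1[t^2>1]$ | $d^2$ | $d^3$ |
| logistic, on data with $\mu(X)\le\mu$ | $d\mu$ | $d^2\mu$ |

The third loss is within a factor two of least squares, yet it needs $d$ times more space. So the growth rate of a loss does not determine its complexity.

### 1.2 Related Work

The closest work is that of Li, Wang and Woodruff [17]. For $f(t)=|t|^p$ with $p\ge1$ and constant $\epsilon$, their bit bounds and the classical embeddings [4] already give the corresponding entries of the table. They also prove $\tilde\Omega(d/\epsilon^2)$ bounds for several M-estimators. Li [16] recently obtained an $\tilde\Omega(d^2/\epsilon^2)$ for-all bound for $p\ge1$ not an even integer. His instance, like ours, uses some coordinates to select a part of the data and the others to probe that part. His analysis is specific to powers.

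Coresets for general losses were studied by Musco et al. [21] and by Jambulapati, Lee, Liu and Sidford [12]. The latter obtain $\tilde O(d/\epsilon^2)$ rows, over a prescribed range of objective values, under Lipschitz-type and growth conditions. They also discuss by example how far these conditions are necessary. Their example of an asymmetric loss is the prototype of Theorem 4(b). Coresets for logistic loss were developed in [20, 18, 24, 19]. These specialized results have a better dependence on $\epsilon$ than ours.

Zero–one laws for sums over a single streamed vector are due to Braverman and Ostrovsky [7] and Braverman et al. [6]. For arbitrary families of functions, sparsifier size has been related to combinatorial non-redundancy parameters [5, 13], which must then be evaluated for the family at hand.

We borrow several techniques: volumetric spanners [10, 3], repeated peeling [23], sensitivity sampling [15], CountSketch with subsampling [8, 11], restricted invertibility [22], and the use of entrywise polynomials to bound rank [1].

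### 1.3 Notation

Inputs have $d$ columns and at most $n$ rows. When we count bits, entries are integers of $O(\log nd)$ bits. The coreset upper bounds hold for real entries, and queries are always arbitrary real vectors. Data structures know $f,n,d,\epsilon$, and running time is unrestricted. Shared randomness is allowed in the lower bounds and is not used in the upper bounds.

Throughout, $0<\epsilon\le1/20$ and $\Lambda=\log(nd/\epsilon)$. Tildes hide powers of $\Lambda$. The letter $C$ denotes a sufficiently large absolute constant that may change from line to line, and $C_0$ is a fixed such constant. We write $Q$ for any one of $\mathsf{Rows}$, $\mathsf{Each}$ and $\mathsf{All}/d$.

Taking $k=s=d$ in (2) shows that
$$N_f(d,\epsilon)\ge d/2\quad\text{whenever $f$ has an $\epsilon$-step.}\tag{4}$$
Standard facts are stated in Appendix A. Proofs not given in the main text are in Appendix B.

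## 2 Space complexity lower bounds

In this section $f$ is unimodal and has a $10\epsilon$-step, and
$$d_-:=\frac{\epsilon^2d}{C_0\Lambda}\ge1.$$
A query $\beta$ *separates* $X$ and $X'$ if the intervals $(1\pm2\epsilon)\mathcal L(\beta;X)$ and $(1\pm2\epsilon)\mathcal L(\beta;X')$ are disjoint. It is enough that, for some $A>0$,
$$\mathcal L(\beta;X')\le(1-9\epsilon)A\qquad\text{and}\qquad\mathcal L(\beta;X)\ge(1-4\epsilon)A.\tag{5}$$
One large separated family gives all three lower bounds.

**Lemma 1.** *Let $\mathcal X$ be a family of at least two inputs, any two of which are separated by a query in a set $\mathcal B$. Then:*

1. *$\mathsf{All}=\Omega(\log|\mathcal X|)$.*
2. *If $\mathcal B$ is finite, then $\mathsf{Each}=\Omega(\log|\mathcal X|/\log(2|\mathcal B|))$.*
3. *If every input in $\mathcal X$ has first column $\mathbf 1$, then $\mathsf{Rows}=\Omega(\log|\mathcal X|/(d\Lambda))$.*

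We find such families by sampling. If two independent random inputs fail to be separated with probability at most $\rho<1$, then a union bound gives a pairwise separated family of size $\lceil\rho^{-1/2}\rceil$.

### 2.1 Lower bounds for few rows

Linear independence alone gives the following bound.

**Lemma 2.** $Q=\Omega(\epsilon\min\{n,d\}/\Lambda)$.

### 2.2 An $\tilde\Omega(d\cdot N_f)$ lower bound

Each row of the hard instance has a fixed *address* and a random *payload* of about $d/2$ coordinates. To separate two instances, a query uses the addresses to bring one cluster of $k$ rows to the foot of a step. It then adds a direction that pushes most of the cluster over the step in one instance, while barely moving any row of the other.

To charge about $d$ bits to every row, we need this direction to exist except with probability exponentially small in $kd$. The next lemma achieves this by giving up a $4\epsilon$ fraction of the cluster.

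**Lemma 3.** *Let $k\le d$ and $D\ge Ck\Lambda$. Let $V'$ be a fixed matrix with $D$ columns and at most $n$ rows, each of norm at most $2\sqrt D$. Let $Y\in\mathbb R^{k\times D}$ have independent standard Gaussian entries. With probability at least $1-e^{-\epsilon kD/256}$, either some row of $Y$ has norm above $2\sqrt D$, or there is a vector $\gamma$ with*
$$\|\gamma\|_2\le1,\qquad\|V'\gamma\|_\infty\le4\sqrt\Lambda,\qquad (Y\gamma)_i\ge\frac{\epsilon}{64}\sqrt{\frac Dk}\ \text{ for at least }(1-4\epsilon)k\text{ indices }i.$$

**Theorem 1.** $\displaystyle Q=\Omega\Big(\frac{\epsilon^2}{\Lambda}\min\{n,\,N_f(d_-,10\epsilon)\}\Big)$.

*Proof.* Let $N=\min\{n,N_f(d_-,10\epsilon)\}$. If $N\le8d/\epsilon$, Lemma 2 suffices, so assume otherwise.

**Parameters.** Choose a $10\epsilon$-step $(u,v)$ and $k,s\in[1,d_-]$ for which the ratio in (2) is at least $N/2$. Round $k$ down to an integer, which leaves a ratio of at least $N/4$. Reflecting $f$ if necessary, assume $0\le v<u$, and put $\delta=u-v$. Choose the signs of
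$$w_1=\pm u/\sqrt s,\qquad w_2=\pm\delta\sqrt{k/d_-}$$
so that $f(w_1)=f_*(w_1)$ and $f(w_2)=f_*(w_2)$. The instance has $m=\lfloor\epsilon N/(4k)\rfloor$ clusters of $k$ rows. Thus $\epsilon N/8\le mk\le n$ and
$$mk\Big(\frac{s}{d_-}f(w_1)+f(w_2)\Big)\le\epsilon kf(u).\tag{6}$$

**The matrix.** The first column is $\mathbf 1$. Spread the clusters as evenly as possible over $\lceil d_-/s\rceil$ blocks, so that each cluster shares its block with at most $ms/d_-$ others.

Let $r=\lceil150s\Lambda\rceil$. By Fact 1, there are $a_1,\dots,a_m\in\{\pm1\}^r$ with $|a_j^Ta_l|\le r/(5\sqrt s)$ for $j\ne l$. Each block receives $r+1$ columns of its own. A row of cluster $l$ equals $(1,a_l)$ on the columns of its block and zero on those of other blocks. This uses $O(d_-\Lambda)\le d/4$ columns.

Another $D=\lfloor d/2\rfloor$ columns hold the payload $V$, and any remaining columns are zero. We draw $V$ with independent standard Gaussian entries, conditioned on all rows having norm at most $2\sqrt D$. This event has probability at least $1/2$.

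**Two independent payloads.** Fix $V'$ and apply Lemma 3 to each cluster of $V$. Before conditioning, the clusters are independent. So, except with probability $2e^{-\epsilon mkD/256}$, the lemma supplies a vector $\gamma$ for some cluster $j$.

Divide $\gamma$ by $8\sqrt\Lambda$. If $C_0$ is large enough, then $\|V'\gamma\|_\infty\le1/2$ and the selected entries of $V\gamma$ are at least $9\sqrt{d_-/k}$. Now round all entries of $V$, $V'$ and $\gamma$ to multiples of $1/(100d)$. No inner product changes by more than $1/2$. Hence
$$\|V'\gamma\|_\infty\le1,\qquad(V\gamma)_i\ge8\sqrt{d_-/k}\ \text{ for at least $(1-4\epsilon)k$ rows $i$ of cluster $j$.}\tag{7}$$
Let $X$ and $X'$ be the resulting inputs. Multiplying their payload columns by $100d$ makes them integral, and a query can undo this scaling.

**The query.** Let $I$ be the closed interval between $0$ and $w_2/2$. If $v\ge|w_2|/2$, choose $b\in[0,v]$ with $b+I=[v-|w_2|/2,\,v]$. Otherwise let $b=0$. Since $|w_2|\le\delta$, in both cases
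$$f\le f(v)+f(w_2)\ \text{ on }b+I,\qquad b+w_2/4+2\delta\ge u.\tag{8}$$
For a cluster $l$ in the block of $j$, set
$$\alpha_l=\frac{w_1}4+\Big(b-\frac{w_1}4\Big)\frac{a_l^Ta_j}{r},$$
and set $\alpha_l=0$ for all other clusters. Then $\alpha_j=b$. Since $|b-w_1/4|\le5u/4$, every other $\alpha_l$ lies between $0$ and $w_1/2$. There is a query $\beta$, determined by $j$ and $\gamma$, that gives a row of cluster $l$ with payload $y$ the value
$$\alpha_l+\zeta,\qquad\text{where }\ \zeta=\frac{w_2}4+\frac{|w_2|}4\,y^T\gamma .$$

**Separation.** In $X$, by (7) and (8), at least $(1-4\epsilon)k$ rows have value at least $u$. So $\mathcal L(\beta;X)\ge(1-4\epsilon)kf(u)$.

In $X'$, every row has $\zeta\in I$. There are three cases.

- A row of cluster $j$ has loss at most $f(v)+f(w_2)$, by (8).
- The value of any other row in the same block is the midpoint of $2\alpha_l$ and $2\zeta$. By unimodality, its loss is at most $\max\{f(w_1),f(w_2)\}$.
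- Every remaining row has loss at most $f(w_2)$.

Summing and using (6) gives
$$\mathcal L(\beta;X')\le kf(v)+\epsilon kf(u)\le(1-9\epsilon)kf(u).$$
So (5) holds. We obtain a pairwise separated family with $\log|\mathcal X|=\Omega(\epsilon mkD)=\Omega(\epsilon^2Nd)$. There are at most $m(201d)^D=e^{O(d\Lambda)}$ possible queries, and Lemma 1 completes the proof. ∎

## 3 Matching upper bounds

In this section $\eta=\epsilon/10$, the unimodal loss $f$ has an $\eta$-step, and $N=N_f(12d,\eta)$ is finite. By (4), $N\ge6d$.

Both constructions start from the same partition of the rows. While at least $2d$ rows remain, remove $2d$ of them so that every row left over is a linear combination of these, with a coefficient vector of Euclidean norm at most one (Fact 3). This produces *layers* $S_1,S_2,\dots$, where the last layer holds whatever remains. We combine layers into *groups*. Each group $G$ comes with a number $q$ and a set $R\supseteq G$.

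- The first group is $G=R=S_1\cup S_2$, with $q=1$.
- For $q=1,2,4,\dots$, the next group is $G=\bigcup_{2q<a\le4q}S_a$, as long as this is nonempty. It has $R=\bigcup_{q<a\le4q}S_a$. We call the $q$ layers in $R\setminus G$ its *reference layers*.

There are $O(\Lambda)$ groups, each has $|R|\le6dq$, and every row belongs to at most two of the sets $R$. For a group and a query, write
$$z=X\beta,\qquad F=\sum_{j\in R}f(z_j),\qquad H_t=\{i\in G:f(z_i)>t\},\qquad F_G=\sum_{i\in G}f(z_i)=\int_0^\infty|H_t|\,dt.$$
To achieve (1), it suffices to estimate each $F_G$ within $5\eta F$.

The difficulty of learning $z$ to precision $\delta$ is measured by
$$M(\delta)=\sum_{j\in R}\min\{1,z_j^2/\delta^2\}.$$
We let $M(0)$ be its limit, the number of nonzero $z_j$ with $j\in R$. The next lemma bounds $M$ at the precision that the loss requires.

**Lemma 4.** *If $i\in G$ and $(z_i,v)$ is an $\eta$-step, then*
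$$q\le M(|z_i-v|)\le\frac{NF}{d\,f(z_i)}.$$

*Proof.* Put $u=z_i$, $\delta=|u-v|$ and $d_+=12d$. We first show that $M(|u|)\ge q$. In the first group, row $i$ itself contributes $1$. In any other group, each reference layer $S$ satisfies $\|z_S\|_2\ge|u|$, and so contributes at least $1$. Since $\delta\le|u|$, also $M(\delta)\ge q$.

Now let $\tau\in\{|u|,\delta\}$ and $\theta_j=\min\{1,z_j^2/\tau^2\}$. The terms with $\theta_j<M(\tau)/(d_+q)$ sum to at most $M(\tau)/2$. Among the other terms, some $j$ therefore has $f(z_j)/\theta_j\le2F/M(\tau)$. As $\sqrt{\theta_j}\,\tau\le|z_j|$, we have found $\theta$ with
$$\frac{M(\tau)}{d_+q}\le\theta\le1,\qquad f_*(\sqrt\theta\,\tau)\le\frac{2\theta F}{M(\tau)}.$$

Take $s=1/\theta$ for $\tau=|u|$, and $k=\theta d_+$ for $\tau=\delta$. Both lie in $[1,d_+]$, and $k\ge M(\delta)/q$. Thus
$$\frac s{d_+}f_*\Big(\frac u{\sqrt s}\Big)\le\frac{2F}{d_+q}\le\frac{2kF}{d_+M(\delta)},\qquad f_*\Big(\delta\sqrt{\frac k{d_+}}\Big)\le\frac{2kF}{d_+M(\delta)}.$$
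Substituting in (2) gives $N\ge d_+f(u)M(\delta)/(4F)$, which implies the claim. ∎

### 3.1 Coresets

When $M$ is small, a threshold set of $z$ can be replaced by a member of a small family.

**Lemma 5.** *For each group other than the first and each integer $m\ge1$, there is a family $\mathcal A_m$ of $e^{O(m\Lambda)}$ subsets of $G$ with the following property. Whenever $z=X\beta$, $v<u$ and $M(u-v)\le mq$, some $A\in\mathcal A_m$ satisfies*
$$\{i\in G:z_i\ge u\}\subseteq A\subseteq\{i\in G:z_i>v\}.$$

The family does not depend on the scale of $z$. For this reason we need no restriction on the size of $\beta$ or on the range of $f$.

**Theorem 2.** *Every real matrix $X$ has a coreset with $O(\epsilon^{-2}\Lambda^3N)$ rows. Consequently $\mathsf{All}=O(\epsilon^{-2}\Lambda^4dN)$.*

*Proof.* Keep the first group. In each other group, keep every row independently with probability
$$\pi=\min\Big\{1,\frac{CN\Lambda^2}{\eta^2dq}\Big\}$$
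and give it weight $1/\pi$. We may assume $\pi<1$. Let $w(A)$ be the total weight kept in $A$. By Fact 2, a union bound and Markov's inequality, some outcome keeps $O(N\Lambda^2/\eta^2)$ rows and satisfies
$$\big|w(A)-|A|\big|\le\eta|A|+O\Big(\frac{m\Lambda}{\eta\pi}\Big)\qquad\text{for all }m\ge1\text{ and }A\in\mathcal A_m\cup\{G\}.\tag{9}$$

Fix a query with $F>0$. We claim that for every $t>0$ there is a set $A_t$ with
$$H_t\subseteq A_t\subseteq H_{(1-\eta)t},\qquad\big|w(A_t)-|A_t|\big|\le\eta|A_t|+\frac{\eta F}{3\Lambda t}.\tag{10}$$

If $f(0)>(1-\eta)t$, take $A_t=G$. The reference layers give $F\ge2dqf(0)$, so $NF/(dqt)\ge1$, and (9) with $m=1$ gives (10).

Otherwise, we treat positive and negative coordinates separately. If $H_t$ contains no $i$ with $z_i>0$, let $A^+=\emptyset$. If it does, let $u$ be the least such $z_i$, and let $v$ be the largest element of $\{0\}\cup\{z_i:i\in G\setminus H_{(1-\eta)t}\}$. Then $(u,v)$ is an $\eta$-step, and Lemma 4 gives
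$$m:=\lceil M(u-v)/q\rceil\le\frac{2NF}{dqt}.$$
Lemma 5 supplies $A^+\in\mathcal A_m$. This set contains the positive part of $H_t$ and lies in the positive part of $H_{(1-\eta)t}$. Define $A^-$ in the same way for the negative coordinates, applying Lemma 5 to $-z$. The disjoint union $A_t=A^+\cup A^-$ satisfies (10), by (9) and the choice of $\pi$.

The sampled loss of the group is $\tilde F_G=\int_0^Fw(H_t)\,dt$. Put $t_0=\eta F/n^2$. We have $w(G)\le n\cdot dq\le n^2$ and $\log(F/t_0)\le3\Lambda$. Integrating (10) gives
$$\tilde F_G\le\eta F+\int_{t_0}^Fw(A_t)\,dt\le\frac{1+\eta}{1-\eta}F_G+2\eta F\le F_G+5\eta F,$$
$$\tilde F_G\ge(1-\eta)\int_{t_0}^Fw(A_t)\,dt\ge(1-\eta)\big[(1-\eta)(F_G-\eta F)-\eta F\big]\ge F_G-4\eta F.$$
Summing over the groups proves the first statement. For the second, a row and the index of its group take $O(d\Lambda)$ bits. ∎

### 3.2 Saving a factor $d$ on a single query

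For one query, we can store random combinations of rows. Lemma 4 says that after subsampling at rate about $f(z_i)/F$, only about $N/d$ hash buckets are needed to learn $f(z_i)$. Each bucket holds $d$ numbers. The decoder cannot tell which of its estimates are accurate, so we make all of them err toward zero.

**Theorem 3.** $\mathsf{Each}=O(\epsilon^{-2}\Lambda^6N)$.

*Proof.* Let $T=C\Lambda/\eta$ and $\lambda=8T\Lambda/\eta$. Let $W$ be the least power of two that is at least $C\lambda N/d$, and let $r=24\lceil C\Lambda\rceil$.

**Storage.** For each group and each $h=0,\dots,\lceil\log_2(n/\eta)\rceil$, form $G^h$ by keeping each row of $G$ independently with probability $2^{-h}$. Renumber these rows consecutively. Store their number and $r$ independent CountSketches of them.

Each sketch assigns the rows to $W$ buckets pairwise independently. Independently of the buckets, it gives the rows 5-wise independent signs. It stores the hash functions and the signed sum of the rows in each bucket. The total space is $O(\Lambda^3\cdot Wd\cdot\Lambda)=O(\epsilon^{-2}\Lambda^6N)$.

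**Decoding.** Given $\beta$, multiply the bucket of $i\in G^h$ by $\beta$ and by the sign of $i$. This gives an estimate $z_i+\zeta$. Of the $r$ estimates, discard the $r/24$ smallest and the $r/24$ largest. Let $\check z_i^h$ be the point nearest to $0$ in the interval spanned by the rest. Our estimate of $F_G$ is $\int_0^\infty E(t)\,dt$, where
$$E(t)=\max_h\Big(2^h\,\big|\{i\in G^h:f(\check z_i^h)>t\}\big|-(2^h-1)T\Big).$$

**Analysis.** Fix $\beta$. We show that the following hold simultaneously, for all groups, $h$, $i\in G^h$ and $t$, with probability at least $2/3$:

1. $\big|\,2^h|H_t\cap G^h|-|H_t|\,\big|\le\eta|H_t|+(2^h-1)T$.
2. $\check z_i^h$ lies between $0$ and $z_i$.
3. If $2^h\lambda f(z_i)\ge F$, then $f(\check z_i^h)\ge(1-\eta)f(z_i)$.

A group has at most $n+1$ distinct sets $H_t$. So there are $O(n\Lambda^2)$ events in all, and it suffices that each fails with probability at most $e^{-10\Lambda}$.

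Property 1 is trivial for $h=0$ and follows from Fact 2 otherwise.

For property 2, condition on the sample, the buckets and the sign of $i$. By Fact 4, each of the events $\zeta\le0$ and $\zeta\ge0$ has probability at least $1/12$. By a Chernoff bound, each occurs in more than $r/24$ sketches. The retained interval then contains $z_i$.

For property 3, if no $(z_i,v)$ is an $\eta$-step, the conclusion follows from property 2. Otherwise let $\delta$ be the infimum of $|z_i-v|$ over these steps. Lemma 4 gives $2^{-h}M(\delta)\le\lambda N/d$. By a Chernoff bound, the rows of $G^h$ contribute at most $2\lambda N/d$ to $M(\delta)$. Condition on such a sample.

In one sketch, $i$ shares its bucket with another row having $|z_j|>\delta$ with probability at most $2\lambda N/(dW)$. The noise from the remaining rows has second moment at most $2\delta^2\lambda N/(dW)$. Hence, with probability at least $47/48$, either $\zeta=0$ or $|\zeta|<\delta$. By a Chernoff bound, at most $r/24$ sketches violate this, and their estimates are discarded. So $\check z_i^h=z_i$ or $|\check z_i^h-z_i|<\delta$. In either case $(z_i,\check z_i^h)$ is not an $\eta$-step, which together with property 2 proves property 3.

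Properties 1 and 2 give $0\le E(t)\le(1+\eta)|H_t|$. The estimate is therefore at most $(1+\eta)F_G$.

For the lower estimate, assume $F>0$. For $t\in[\eta F/n,F]$, take the least $h\ge0$ with $2^h\lambda t\ge F$. Then $2^h-1\le2F/(\lambda t)$, and properties 1 and 3 give
$$E((1-\eta)t)\ge(1-\eta)|H_t|-\frac{4TF}{\lambda t}.$$
Since $\log(n/\eta)\le2\Lambda$, the last term integrates to at most $\eta F$. The estimate is thus at least
$$(1-\eta)\big[(1-\eta)(F_G-\eta F)-\eta F\big]\ge F_G-4\eta F.\qquad∎$$

Theorems 1–3 together prove (3).

## 4 Evaluating the complexity measure $N_f$

In this section $\epsilon$ is fixed and $d$ is at least a sufficiently large constant multiple of $\Lambda$. For most losses used in regression, (2) reduces to a comparison with a parabola.

**Corollary 1.** *Fix $p>0$. Let $f$ be unimodal with a $10\epsilon$-step, and suppose that $f(\lambda t)\le\lambda^pf(t)$ for all $t$ and all $\lambda\ge1$. Put*
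$$\Gamma_f(d)=\sup\Big\{\frac{f(\lambda t)}{\lambda^2f_*(t)}:\ 1\le\lambda\le\sqrt d,\ f(\lambda t)>0\Big\}.$$
*If $n\ge d\,\Gamma_f(d)$, then $Q=\tilde\Theta(d\,\Gamma_f(d))$.*

*Proof.* Let $\eta\in\{\epsilon/10,10\epsilon\}$ and $\kappa=1-(1-\eta)^{1/p}$. Every $\eta$-step has $|u-v|\ge\kappa|u|$. With $\lambda^2=d/k$, the second term of the denominator in (2) is therefore at least $\kappa^pf_*(u/\lambda)$. So $N_f(d,\eta)\le\kappa^{-p}d\,\Gamma_f(d)$.

Conversely, let $u=\lambda t$. If $(u,0)$ is an $\eta$-step, then $s=\lambda^2$ and $k=d/\lambda^2$ give a ratio of at least $df(u)/(2\lambda^2f_*(t))$. If it is not, then $f(u)\le2f(0)\le2f_*(t)$, and we use (4). Hence $N_f(d,\eta)\ge d\,\Gamma_f(d)/4$.

Finally, $\Gamma_f(Ad)\le A^{p/2}\Gamma_f(d)$ for $A\ge1$. The two sides of (3) therefore agree up to logarithmic factors. ∎

The first two lines of the table have $\Gamma_f(d)=1$ and, for $\mu\ge1$, $\Gamma_f(d)=\mu d^{\max(0,p/2-1)}$.

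The third line needs the full formula. For $f(t)=t^2+\mathbf 1[t^2>1]$, the numerator in (2) is at most $2du^2$ and the denominator is at least $u^2/d$. Both bounds are approached with $v=1$, $u\downarrow1$ and $k=s=d>1$. So $N_f(d,\eta)=2d^2$ for all $\eta\le1/2$.

We now turn to the logistic loss $\ell(t)=\log(1+e^t)$.

**Corollary 2.** *Let $\mu\ge1$ be an integer and $n\ge2d\mu^2$. For logistic loss on inputs with $\mu(X)\le\mu$, we have $\mathsf{Each}=\tilde\Theta(d\mu)$ and $\mathsf{All}=\tilde\Theta(d^2\mu)$.*

*Proof.* Let $g(t)=\ell(t)+\ell(-t)/\mu$ and $f(t)=g(t-\log\mu)$. Then $f$ is convex, 1-Lipschitz and minimized at $0$. It also satisfies $f(t)\ge|t|/\mu$. For $t\le0$ this follows from the second summand. For $t\ge0$ it follows from $\log(1+e^t/\mu)\ge\ell(t)/\mu$.

An $\eta$-step has $f(u)\le|u-v|/\eta$, so the ratio in (2) is at most $\mu\sqrt{kd}/\eta$. For a lower bound, take $v=0$, $k=s=d$ and $u\to\infty$. We find
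$$d\mu/2\le N_f(d,\eta)\le d\mu/\eta .$$
Thus (3) gives the claimed bounds for $f$ on unrestricted inputs. Adding an intercept column transfers them to $g$.

For the lower bounds, replace each row by $\mu$ copies of itself and one copy of its negative. The new input has classification complexity at most $\mu$, and its logistic loss is $\mu\sum_ig(z_i)$.

For the upper bounds, let $\mu(X)\le\mu$ and let $\mathcal L$ be its logistic loss. Since $-\mathbf 1^Tz\le\|z^-\|_1\le\mu\|z^+\|_1\le\mu\mathcal L$, we have
$$\sum_ig(z_i)=\Big(1+\frac1\mu\Big)\mathcal L-\frac{\mathbf 1^Tz}{\mu}\le3\mathcal L.$$
It therefore suffices to store $\mathbf 1^TX$ and a data structure for $g$ with accuracy $\epsilon/3$. ∎

The same reduction gives $\mathsf{Rows}=\tilde\Omega(d\mu)$, which matches the coresets of [19].

## 5 A zero–one law for piecewise monotone losses

We now drop unimodality. Say that $f$ has *at most $J$ wells* if every set $\{f\le t\}$ is a union of at most $J$ intervals, where single points count as intervals. Every loss with finitely many monotone pieces has this property for some $J$.

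Call $f$ *$K$-doubling* if
$$\sup_{2I}f\le K\sup_If$$
for every compact interval $I$ of positive length. Here $2I$ has the same center as $I$ and twice its length.

A query that singles out one row must place the other rows in wells. For a doubling loss, these wells are narrow compared with their distance from the chosen row. The next lemma limits how often this can happen. The wells may lie at very different scales, and the proof removes one scale at a time.

**Lemma 6.** *For every $J$ there is a constant $C_J$ with the following property. Let $Z$ be an $m\times m$ real matrix of rank at most $r$ with zero diagonal. Suppose that each column has at most $J$ nonzero* centers, *and that every off-diagonal entry $w$ satisfies $|w/c-1|\le m^{-C_J}$ for some center $c$ of its column. Then $m\le2^J(r+1)^{J^2}$.*

**Theorem 4.** *Let $f:\mathbb R\to[0,\infty)$ have at most $J$ wells.*

*(a) If $f$ is $K$-doubling, then every real matrix $X$ has a coreset with $O_{J,K}(d^{\,C(J,K)}\epsilon^{-2}\Lambda^3)$ rows.*

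*(b) If $f$ is not $K$-doubling for any $K$, then for every $n$ and every $\kappa\ge1$, a for-each data structure with $\mathcal L\le\tilde{\mathcal L}\le\kappa\mathcal L$ needs $\Omega(n)$ bits. This holds even for $d=O(\log n)$ and entries in $\{0,\pm1\}$.*

*Proof.* (a) Put $m=2^J(d+2)^{J^2}+1$, $b=\lceil C_J\log_2m\rceil$ and $\Delta=K^b$. Both $m$ and $\Delta$ are bounded by polynomials in $d$. We claim that there are no $m$ rows and $m$ queries with
$$f(x_i^T\beta_i)>\Delta\max_{j\ne i}f(x_j^T\beta_i)\qquad\text{for all }i\le m.\tag{11}$$
Suppose that there are. Let $u_i=x_i^T\beta_i$, and let $t_i$ be the maximum in (11). The values $x_j^T\beta_i$ with $j\ne i$ are covered by at most $J$ compact intervals on which $f\le t_i$.

Let $I$ be one of these intervals, with center $c$. Then $c\ne u_i$, and doubling gives $u_i\notin2^bI$. So the radius of $I$ is at most $m^{-C_J}|c-u_i|$. The matrix $Z_{ji}=x_j^T\beta_i-u_i$ has rank at most $d+1$, and with centers $c-u_i$ it contradicts Lemma 6.

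Next define the sensitivities $s_i=\sup_\beta f(x_i^T\beta)/\mathcal L(\beta)$, with $0/0=0$. Let $0<\sigma\le1$, and choose a witnessing query $\beta_i$ for each row with $s_i>\sigma$. Among these rows, draw an arc from $i$ to $j\ne i$ when $\Delta f(x_j^T\beta_i)\ge f(x_i^T\beta_i)$. Out-degrees are at most $\Delta/\sigma$, and by the claim there is no independent set of size $m$. By Turán's theorem, at most $3m\Delta/\sigma$ rows have $s_i>\sigma$.

Divide the rows into classes $\{\sigma/2<s_i\le\sigma\}$ for $\sigma=1,\frac12,\frac14,\dots$. Stop at the first $\sigma\le1/n$, and put all remaining rows in that class. There are $O(\Lambda)$ classes, each of size at most $6m\Delta/\sigma$.

A set $\{i:f(x_i^T\beta)>t\}$ is determined by comparing each $x_i^T\beta$ with at most $2J$ endpoints. By Fact 5, there are $e^{O_J(d\Lambda)}$ such sets. Sample class $\sigma$ at rate $\pi=\min\{1,C'_J\,\sigma d\Lambda^2/\epsilon^2\}$, with weights $1/\pi$. If $\pi<1$, Fact 2 and Markov's inequality give a sample of size $O_J(m\Delta d\Lambda^2/\epsilon^2)$ that estimates the size of every such set $A$ within the class with error at most
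$$\frac\epsilon2|A|+O_J\Big(\frac{d\Lambda}{\epsilon\pi}\Big).$$
Within the class, these sets are empty for $t>\sigma\mathcal L(\beta)$. Integrating over $t$ and summing over the classes gives total error at most $\epsilon\mathcal L(\beta)$, if $C'_J$ is large enough.

(b) Choose a compact interval $I$, with center $c$, and a point $u\in2I$ such that $f(u)>\kappa n\sup_If$. By Fact 1, there are $a_1,\dots,a_n\in\{\pm1\}^r$ with $r=O(\log n)$ and $|a_i^Ta_j|\le r/2$ for $i\ne j$.

Encode $y\in\{0,1\}^n$ by the rows $(1,y_ja_j)$, and consider the query $(c,(u-c)a_i/r)$. If $y_i=0$, every row has its value in $I$. If $y_i=1$, row $i$ has value $u$. A $\kappa$-approximation therefore reveals $y_i$, and Fact 6 applies. ∎

Case (a) includes $|P(t)|^p$ for every polynomial $P$ and every $p>0$, and the truncations $\min\{|P(t)|^p,1\}$. Case (b) includes the logistic, hinge, exponential, sigmoid and zero–one losses on unrestricted inputs, as well as $e^t-t$ and $\cosh t$.

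## 6 Future work

The two sides of (3) do not match as functions of $\epsilon$. A sharp formula must use more information about $f$, since $t^2$ has an exact summary of $\tilde O(d^2)$ bits while $|t|$ needs $\tilde\Omega(d^2/\epsilon^2)$ bits [16].

For losses with several wells, Theorem 4 decides whether the space is polynomial, but it does not determine the exponent. Losses of several linear predictors, such as multiclass losses, are also not covered.

Finally, our results concern the size of the summary. It would be useful to attain the same sizes in one pass and in input-sparsity time.

## Appendix A: Preliminaries

**Fact 1 (nearly orthogonal vectors).** If $m^2e^{-r\theta^2/2}<1$, then there are $m$ vectors in $\{\pm1\}^r$ whose pairwise inner products are at most $\theta r$ in absolute value. This follows from Hoeffding's inequality and a union bound.

**Fact 2 (Bernstein's inequality).** If $B$ is binomial with parameters $a$ and $\pi$, $0<\eta\le1$ and $x>0$, then $|B/\pi-a|\le\eta a+Cx/(\eta\pi)$ with probability at least $1-2e^{-x}$.

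**Fact 3 (volumetric spanners; compare [10, 3]).** Any finite list of at least $2d$ vectors in $\mathbb R^d$ has a sublist $S$ of size $2d$ such that every other vector equals $\sum_{j\in S}\alpha_jx_j$ for some $\alpha$ with $\|\alpha\|_2\le1$.

To see this, work in the span of the vectors and choose $S$ to maximize $\det A$, where $A=\sum_{j\in S}x_jx_j^T$. Add another vector $x$. Deleting a vector of leverage score $\tau$ from the enlarged list multiplies the determinant by $1-\tau$. By maximality, $x$ has the smallest score, so its score is $\tau\le d/(2d+1)$. Its least-norm representation has $\|\alpha\|_2^2=x^TA^{-1}x=\tau/(1-\tau)\le1$.

**Fact 4 (fourth moment method).** If $\zeta$ is a linear combination of 4-wise independent uniform signs, then $\Pr[\zeta\le0]\ge1/12$ and $\Pr[\zeta\ge0]\ge1/12$.

Indeed, suppose $\sigma^2=\mathbb E\zeta^2>0$. Then $\mathbb E\zeta^4\le3\sigma^4$, and Hölder's inequality gives $\mathbb E|\zeta|\ge\sigma/\sqrt3$. Since $\mathbb E\zeta=0$, Cauchy–Schwarz gives $\mathbb E|\zeta|/2\le\sigma\sqrt{\Pr[\zeta<0]}$. The same holds for $-\zeta$.

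**Fact 5 (hyperplane arrangements).** A list of $n$ affine functions of $m$ real variables has at most $(2n+1)^m$ sign patterns in $\{-,0,+\}^n$.

**Fact 6 (INDEX [14]).** A randomized encoding of $n$ bits from which any one bit can be recovered with probability $2/3$ has length $\Omega(n)$.

**Fact 7 (restricted invertibility [22]).** Let $P$ be a nonzero $k\times k$ matrix and $0<\xi<1$. There is a set $T$ of at least $\lfloor\xi^2\|P\|_F^2/\|P\|_2^2\rfloor$ coordinates such that $\|Pw\|_2\ge(1-\xi)\|P\|_F\|w\|_2/\sqrt k$ for all $w$ supported on $T$.

**Fact 8 (Gaussian inequalities).** Let $g$ be a standard Gaussian vector, and let $\nu$ be a norm with $\nu\le\|\cdot\|_2$. Then $\Pr[\nu(g)\le\mathrm{median}(\nu(g))-t]\le e^{-t^2/2}$ for $t\ge0$. Moreover, by Anderson's inequality [2], $\Pr[\nu(x+g)\le t]\le\Pr[\nu(g)\le t]$ for every fixed $x$.

## Appendix B: Proofs

**Proof of Lemma 1.** Consider an $S$-bit data structure that, with probability $2/3$, has relative error at most $2\epsilon$ on all of $\mathcal B$. For some fixing of its randomness, it succeeds on two thirds of $\mathcal X$. These inputs receive distinct encodings, so $2^S\ge\frac23|\mathcal X|$. This proves the first statement.

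For the second, take the median of $O(\log(2|\mathcal B|))$ independent for-each data structures.

For the third, choose $u$ with $f(u)>0$. The query $ue_1$ shows that the weights of a coreset sum to at most $2n$. Rounding them down to multiples of $\epsilon$ changes every answer by at most $\epsilon\mathcal L$. The result has error at most $2\epsilon$ and takes $O(d\Lambda)$ bits per row. ∎

**Proof of Lemma 2.** Choose $u$ with $f(0)<(1-10\epsilon)f(u)$. The $2^d$ inputs that consist of one row in $\{0,1\}^d$ are separated by the $d$ queries $ue_l$. By Lemma 1, $\mathsf{Each}=\Omega(d/\Lambda)$.

For the other two bounds, let $m=\min\{n,\lfloor(d-1)/4\rfloor\}$. Take inputs $[\mathbf 1\ V]$ with $V$ uniform in $\{\pm1\}^{m\times(d-1)}$. Fix $V'$, and call a row of $V$ *dependent* if it lies in the span of the earlier rows of $V$ and all rows of $V'$.

This span has dimension at most $(d-1)/2$, so it contains at most $2^{(d-1)/2}$ sign vectors. Hence more than $\epsilon m$ rows are dependent with probability at most $2^m2^{-\epsilon m(d-1)/2}=2^{-\Omega(\epsilon md)}$.

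Otherwise there is a vector $\gamma$ with $V'\gamma=0$ and $(V\gamma)_i=u$ on at least $(1-\epsilon)m$ rows. The query $(0,\gamma)$ satisfies (5) with $A=mf(u)$. Now apply Lemma 1. ∎

**Proof of Lemma 3.** Let
$$\mathcal K=\{\gamma:\|\gamma\|_2\le1,\ \|V'\gamma\|_\infty\le4\sqrt\Lambda\},\qquad\nu(x)=\max_{\gamma\in\mathcal K}x^T\gamma.$$
Then $\nu$ is a norm and $\nu\le\|\cdot\|_2$. Let $g\in\mathbb R^D$ be standard Gaussian. Each entry of $V'g/(2\sqrt D)$ has variance at most one. So, with probability above $1/2$, we have both $g/(2\sqrt D)\in\mathcal K$ and $\|g\|_2^2\ge D/2$. The median of $\nu(g)$ is therefore at least $\sqrt D/4$. By Fact 8,
$$\Pr\big[\nu(x+\sigma g)\le\epsilon\sqrt D/32\big]\le e^{-D/128}\qquad\text{for all }x\text{ and all }\sigma\ge\epsilon/4.\tag{12}$$

Call $Y$ *bad* if its rows have norm at most $2\sqrt D$ and every set of at least $(1-4\epsilon)k$ coordinates supports a unit vector $w$ with $\nu(Y^Tw)\le\epsilon\sqrt D/64$.

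Suppose that the rows of $Y$ satisfy the norm bound and $Y$ is not bad. Then there is a set $T$ with $|T|\ge(1-4\epsilon)k$ such that every probability vector $w$ on $T$ satisfies
$$\max_{\gamma\in\mathcal K}w^TY\gamma\ge\frac{\epsilon\sqrt D}{64}\|w\|_2\ge\frac\epsilon{64}\sqrt{\frac Dk}.$$
The minimax theorem gives the required $\gamma$. It remains to bound the probability that $Y$ is bad.

Let $r=\lceil\epsilon k\rceil$. Let $\mathcal N$ be a net of the unit sphere in $\mathbb R^k$ with mesh $\epsilon/(128\sqrt k)$ and size $e^{O(k\Lambda)}$. We claim that a bad $Y$ admits $w_1,\dots,w_r\in\mathcal N$ with
$$\mathrm{dist}\big(w_a,\mathrm{span}(w_1,\dots,w_{a-1})\big)\ge\frac\epsilon4,\qquad\nu(Y^Tw_a)\le\frac{\epsilon\sqrt D}{32}\qquad\text{for all }a\le r.\tag{13}$$

Suppose that the vectors chosen so far span $U$, so $\dim U<\epsilon k$. There is a set $T$ of at least $(1-4\epsilon)k$ coordinates on which every unit vector has distance at least $\epsilon/2$ from $U$. If $U=\{0\}$, take all coordinates. Otherwise $\epsilon k>1$, and we apply Fact 7 with $\xi=1-\epsilon$ to the projection onto $U^\perp$. It gives $|T|\ge(1-\epsilon)^3k-1\ge(1-4\epsilon)k$ and distance at least $\epsilon\sqrt{1-\epsilon}$.

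Since $Y$ is bad, $T$ supports a unit vector $w$ with $\nu(Y^Tw)\le\epsilon\sqrt D/64$. Round $w$ to the net. As $\|Y\|_2\le2\sqrt{kD}$, the rounded vector satisfies (13). This proves the claim.

Now fix a sequence in $\mathcal N$ that satisfies the distance conditions in (13). Given $Y^Tw_1,\dots,Y^Tw_{a-1}$, the vector $Y^Tw_a$ is distributed as $x+\sigma g$ with $\sigma\ge\epsilon/4$. By (12), the sequence satisfies all the conditions on $\nu$ with probability at most $e^{-rD/128}$. Since $D\ge Ck\Lambda$, a union bound gives
$$\Pr[Y\text{ is bad}]\le e^{O(rk\Lambda)-rD/128}\le e^{-\epsilon kD/256}.\qquad∎$$

**Proof of Lemma 5.** For each reference layer $S$, fix vectors $\alpha_i$ with $\|\alpha_i\|_2\le1$ such that $z_i=\alpha_i^Tz_S$ for all $i\in G$ and all queries.

Scale $z$, $u$ and $v$ so that $u-v=1$. Some reference layer $S$ has $\sum_{j\in S}\min\{1,z_j^2\}\le m$. Write $z_S=y+y'$, where $y$ holds the entries of absolute value above one. Then $y$ has at most $m$ nonzero entries, and $\|y'\|_2^2\le m$.

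We approximate $y'$ by perceptron updates. Start from $\hat y=0$. While some $i\in G$ has $|\alpha_i^T(y'-\hat y)|\ge1/2$, add $\pm\alpha_i/2$ to $\hat y$, using the sign of this inner product. Each update reduces $\|y'-\hat y\|_2^2$ by at least $1/4$, so there are at most $4m$ updates. At the end, $|z_i-\alpha_i^T(y+\hat y)|<1/2$ for every $i\in G$. Hence
$$A=\big\{i\in G:\alpha_i^T(y+\hat y)\ge(u+v)/2\big\}$$
satisfies both inclusions.

Let $\mathcal A_m$ consist of all sets obtained in this way. There are at most $n$ choices of $S$, at most $(n+1)^m$ choices of the support of $y$, and at most $(2n+1)^{4m}$ choices of $\hat y$. Given these, $A$ is determined by the signs of at most $n$ affine functions of at most $m+1$ variables, namely the entries of $y$ and the threshold. Fact 5 gives $|\mathcal A_m|=e^{O(m\Lambda)}$. ∎

**Proof of Lemma 6.** We may assume $m\ge2$. We begin with an observation. If an $m\times m$ matrix $B$ with entries in $\{0,1\}$ is entrywise within $m^{-2}$ of a matrix of rank $\rho$, then $\mathrm{rank}\,B\le2\rho$. Indeed, all singular values of $B$ are at most $m$, and all but $\rho$ of them are at most $1/m$. The product of the squares of the nonzero ones is, up to sign, a nonzero coefficient of the characteristic polynomial of the integer matrix $B^TB$. So this product is at least one, which forces $\mathrm{rank}\,B\le2\rho$.

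Assign each off-diagonal entry of $Z$ to one center that approximates it. We delete centers in rounds. Let $B$ have ones on the diagonal and at the entries whose center has not been deleted, and zeros elsewhere. Initially $B$ is the all-ones matrix.

Put $\xi=1/(8Jm^2)$. In one round, treat each column $i$ that still has centers as follows. Scale the column and its centers so that the largest remaining center has absolute value one. Among the $J$ ranges $[\xi^{a+1},\xi^a)$ with $0\le a<J$, one contains the absolute value of no remaining center. For this $a$, delete the remaining centers with $|c|\ge\xi^a$, and let
$$P_i(w)=\prod_{c\text{ just deleted}}(1-w/c).$$
For a column with no remaining centers, let $P_i=1$. Let $B'$ be the updated zero–one matrix.

Consider an entry $w=Z_{ji}$ with $B_{ji}=1$ in a treated column, so $|w|\le2$.

- If its center was just deleted, then $|P_i(w)|\le m^{-C_J}(3\xi^{-J})^J\le m^{-2}$, for $C_J$ large enough.
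- Otherwise $|w|\le2\xi^{a+1}$, so $|P_i(w)-1|\le(1+2\xi)^J-1\le m^{-2}$.

Thus $B'$ is entrywise within $m^{-2}$ of the matrix $\big(B_{ji}P_i(Z_{ji})\big)$.

The columns of $\big(P_i(Z_{ji})\big)$ lie in the span of entrywise products of at most $J$ vectors from a basis of the column space of $Z$. That matrix therefore has rank at most $(r+1)^J$. Rank is submultiplicative under entrywise products, so the observation gives
$$\mathrm{rank}\,B'\le2(r+1)^J\,\mathrm{rank}\,B.$$
After $J$ rounds no centers remain, and $B$ is the identity. Hence $m\le2^J(r+1)^{J^2}$. ∎
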